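\documentclass[11pt]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newcommand{\T}{\mathcal{T}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ex}{\mathrm{exit}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\Settle}{\mathrm{Settle}}

\title{Parallel Alpha-Beta Search with Worst-Case Linear Speedup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the speedup that $p$ processors can guarantee over alpha-beta
pruning, instance by instance. Karp and Zhang obtained linear speedup on
uniform trees with Boolean leaves, and the case of MIN/MAX trees was left
open. We show that their width-one algorithm has only constant speedup on
some uniform MIN/MAX trees, and we give a different deterministic
algorithm with speedup $\Omega(h)$, using $h+1$ processors, on every
uniform tree of height $h$. We then allow trees of any shape and many more
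processors. For every fixed $\epsilon>0$, a binary tree of height $h$ in
which alpha-beta expands $n$ nodes can be evaluated by a Las Vegas
algorithm in $O(n/p)+h^{O(p^\epsilon\log h)}$ expected rounds of node
expansions, and deterministically in $O(n/p)+B\,h^{O(p^\epsilon)}$ rounds
if the leaf values have $B$ bits. Hence the speedup is linear for every
$p$ polynomial in $h$ as soon as $n\ge 2^{h^{\Omega(1)}}$. We also prove
that the additive term cannot be made polynomial in $h$ and $p$.
\end{abstract}

\section*{Introduction}

Two-player games of perfect information are commonly solved by evaluating
a \emph{game tree} $\T$. This is an ordered tree whose leaves carry real
values and whose internal nodes are labeled MAX or MIN. The value
$\val(v)$ of an internal node $v$ is the maximum or the minimum of the
values of its children, according to its label, and the goal is to find
the value of the root. A tree with leaf values in $\{0,1\}$ is an
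\emph{AND/OR tree}. A tree is \emph{uniform} if all internal nodes have
the same number $d\ge2$ of children, all leaves have the same depth, and
the labels alternate by level. We write $\T_v$ for the subtree rooted at
$v$, and we count $v$ among its own ancestors.

The standard sequential method is \emph{alpha-beta pruning} \cite{KM75}.
Consider the left siblings of the ancestors of a node $v$. Let $\alpha(v)$
be the largest value among those with a MAX parent ($-\infty$ if there is
none), and $\beta(v)$ the smallest value among those with a MIN parent
($+\infty$ if there is none). Alpha-beta expands exactly the nodes of
\[
  A=\{v:\alpha(v)<\beta(v)\},
\]
in preorder \cite{B78}. We let $n=|A|$. In a uniform tree of height $h$,
$n$ may be anywhere between $d^{\lfloor h/2\rfloor}$ and $\Theta(d^h)$
\cite{KM75}. A parallel algorithm should therefore be compared with
alpha-beta on the same instance. Its \emph{speedup} is $n$ divided by its
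running time, and is \emph{linear} if it is $\Omega(p)$ on $p$ processors.

The difficulty is that membership in $A$ depends on values found further
to the left. A processor that enters a subtree early does not know these
values, and all of its work may fall outside $A$.

\subsubsection*{Previous work}
Many parallel versions of alpha-beta have been designed and assessed
experimentally (see \cite{K94,BS00} and their references). The available
analyses mostly concern special or random inputs. Finkel and Fishburn
\cite{FF82} predict a speedup of order at least $\sqrt p$ for tree
splitting, Ferguson and Korf \cite{FK88} report $p^{0.75}$ under random
move ordering, and Alth\"ofer \cite{A93} proves linear speedup on average
for a model of random trees.

Guarantees for every instance were introduced by Karp and Zhang
\cite{KZ89,KZ98}. Their \emph{width-one algorithm} has linear speedup with
$h+1$ processors on every uniform AND/OR tree of height $h$. An analysis
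by Harting, included in \cite{KZ98}, extends this to larger widths and to
a number of processors polynomial in $h$. The corresponding statement for
MIN/MAX trees was announced in \cite{KZ89}, but it appears as a conjecture
in Zhang's thesis \cite{Z89}, and \cite{KZ98} analyzes the MIN/MAX
algorithm on best-ordered trees. We know of no earlier proof that any
algorithm has linear speedup, with a growing number of processors, on all
uniform MIN/MAX trees. Limits on the parallel evaluation of game trees
were studied by Broder et al.~\cite{BKRU91}.\footnote{The texts of
\cite{A93,BKRU91,KZ89,KZ98,K94,Z89} were not at hand, and their content is
reported from memory. No proof below depends on them. The width-one
algorithm is restated in full, and Theorem~\ref{th:kz} refers to that
statement.}

Bounds on the root value can also be obtained from Boolean tests of the
form ``is the value at least $t$?''. Plaat et al.~\cite{PSPB95} study
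sequences of such tests that share their memory, and show that Stockman's
algorithm SSS* \cite{S79} is one of them. Stein (as reported in
\cite{K94}) proposed a binary search with one parallel AND/OR evaluation
per test.

\subsubsection*{Our Contribution}
We use the node-expansion model of Karp and Zhang. At first only the root
is known. Expanding a known node reveals its value if it is a leaf, and
its label and children otherwise. In one \emph{round}, each of the $p$
processors expands at most one known node. Time is the number of rounds,
and the computation that selects the nodes is not charged. An upper bound
$h\ge2$ on the height is given.

We first settle the question for uniform MIN/MAX trees. The conjecture is
false for the width-one algorithm, whose speedup can be $O(1)$
(Theorem~\ref{th:kz}). However, another deterministic algorithm has linear
speedup with $h+1$ processors on every uniform tree
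(Theorem~\ref{th:uniform}).

Our main results hold for binary trees of any shape. For every integer
$w\ge1$, we give a deterministic algorithm for $B$-bit leaf values
(Theorem~\ref{th:det}) and a Las Vegas algorithm for arbitrary values
(Theorem~\ref{th:rand}). Their running times are, respectively,
\[
  O(2^w n/p)+B\,h^{O(wp^{1/w})}
  \qquad\mbox{and}\qquad
  O(2^w n/p)+h^{O(wp^{1/w}\log h)} .
\]
Thus linear speedup with polynomially many processors in $h$, previously
known for uniform AND/OR trees, holds for all MIN/MAX trees with
$n\ge2^{h^{\Omega(1)}}$. With $w=\lceil\epsilon\log p\rceil$, the first
bound becomes $O(n/p^{1-\epsilon})+B\,h^{O(\log p)}$. The exponent
$O(\log p)$ is optimal for any polynomial speedup, already when $B=1$
(Theorem~\ref{th:lb}). Logarithms are in base 2.

Our algorithms are described for binary trees, whose labels need not
alternate. A node with children $c_1,\dots,c_m$, where $2\le m\le d$, can
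be replaced by nodes $y_1,\dots,y_{m-1}$ with its label, where $y_i$ has
children $c_i$ and $y_{i+1}$, and $y_m=c_m$. Since $y_i\in A$ if and only
if $c_i\in A$, this at most doubles $n$. The new height is at most $dh$,
and no path has more than $h$ left edges.

On uniform trees our speedups also hold if only leaf evaluations are
charged. Indeed, every internal node of $A$ has a child in $A$, and every
node of $A$ of height at least 2 has two grandchildren in $A$. Hence at
least $n/4$ nodes of $A$ are leaves.

Section \emph{Search in Uniform Trees} contains the counterexample and the
algorithm for $h+1$ processors. Section \emph{Search in Arbitrary Trees}
develops a generic strategy for speculation, derives the two general
algorithms from it, and proves the lower bound. Section \emph{Conclusions}
lists what remains open.

\section*{Search in Uniform Trees}

We begin with a description of $A$ that is valid for all trees and is used
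throughout the paper.

\subsection*{Trails}
For a real \emph{threshold} $t$, the \emph{$t$-bit} of a node $v$ is 1 if
$\val(v)\ge t$, and 0 otherwise. Let $\ex_0(v)$ be the right child of the
lowest MAX node that has $v$ in its left subtree. Define $\ex_1(v)$ in the
same way with MIN in place of MAX. Either exit may be undefined.

The \emph{$t$-trail from $v$} is the following sequence of nodes. It
starts at $v$. From an internal node it moves to the left child. From a
leaf $z$ with $t$-bit $b$ it moves to $\ex_b(z)$, or ends if this exit is
undefined. A trail is strictly increasing in preorder. Let
$I(v)=\{t\in\mathbb{R}:\alpha(v)<t\le\beta(v)\}$.

\begin{lemma}\label{lem:trail}
(a) If $x$ is an ancestor of $u$, the $t$-trail from $u$ consists of a
sequence of nodes of $\T_x$, possibly followed by the $t$-trail from
$\ex_0(x)$ or from $\ex_1(x)$.

(b) The $t$-trail from the root consists of the nodes $v$ with
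$t\in I(v)$, and its last node has the same $t$-bit as the root. In
particular, $A$ is the union of all trails from the root.
\end{lemma}
\begin{proof}
(a) A trail never returns to $\T_x$. Its last node in $\T_x$ is a leaf
$z$, say with $t$-bit $b$. As $\ex_b(z)$ is not in $\T_x$, no node of
$\T_x$ with the relevant label has $z$ in its left subtree. Hence
$\ex_b(z)=\ex_b(x)$.

(b) We show by induction on the height that the trail from $v$ leaves
$\T_v$ at a leaf with the $t$-bit of $v$. Let $v$ be a MAX node with
children $v'$ and $v''$. If $v'$ has bit 1, so does $v$, and the trail
goes from $\T_{v'}$ to $\ex_1(v')=\ex_1(v)$. Otherwise it goes to $v''$,
which has the bit of $v$. MIN nodes are symmetric. Thus the trail enters
the right child of a visited MAX node exactly when the left child has
value less than $t$, and that of a visited MIN node exactly when the left
child has value at least $t$. Together, these conditions along the path to
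a node $u$ say that $t\in I(u)$. \qed
\end{proof}

\subsection*{The Width-One Algorithm}
The algorithm of Karp and Zhang knows the shape of the tree and maintains
a pruned copy of it. A node is \emph{finished} when all leaves remaining
below it have been evaluated. Its \emph{computed value} is then its value
in the pruned tree. The \emph{window} of $v$ is the interval
$(\alpha,\beta)$, where $\alpha$ and $\beta$ are defined like $\alpha(v)$
and $\beta(v)$, but from the computed values of the finished siblings of
the ancestors of $v$. An unfinished node is deleted when its window is
empty. The \emph{pruning number} of a leaf is the total number of
unfinished left siblings of its ancestors. Each round evaluates all
remaining unevaluated leaves with pruning number at most 1.

If a node finishes while its true value is in its window, then its
computed value is the true one. To see this, clamp the value of the node
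to its window. As a function of the value of a descendant about to be
deleted, the result is a composition of maxima and minima with constants.
These include a maximum with some $\alpha'$ and a minimum with some
$\beta'\le\alpha'$, so the function is constant.

We now build a uniform ternary tree of height $h\ge3$. A \emph{trap} is a
subtree in which the children of every MAX node have disjoint and
increasing ranges of leaf values, and those of every MIN node have
disjoint and decreasing ranges. If a trap is evaluated from left to right
while its window contains all its values, none of its nodes is deleted.

Certain nodes $y$ are \emph{main} nodes and receive an open interval
$J(y)$. The root is a main MAX node with interval $(0,1)$. Call the
children of a main node $g,u_1,u_2$, from left to right, and call $g$ its
\emph{gate}. Cut $J(y)$ at three points into open intervals
$J_1,\dots,J_4$, numbered upwards if $y$ is MAX and downwards if $y$ is
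MIN. Let $c$ be the point between $J_1$ and $J_2$.
\begin{itemize}
\item Unless $y$ is the root, the first child of $g$ is a trap, called the
trap of $y$, whose values are prescribed by the parent of $y$. All other
leaves below $g$ have value $c$.
\item If $y$ has height greater than 3, then $u_1$ and $u_2$ are main
nodes with $J(u_1)=J_3$ and $J(u_2)=J_4$. The trap of $u_1$ has its values
in $J_1$, and the trap of $u_2$ in $J_2$.
\item If $y$ has height 3, the leaves below $u_1$ and $u_2$ have arbitrary
values in $J_3$ and $J_4$, respectively.
\end{itemize}
The trap of $y$ lies above $J(y)$ if $y$ is MAX, and below $J(y)$ if $y$
is MIN. Hence $\val(g)=c$ and, by induction, $\val(y)=\val(u_2)\in J(y)$.

\begin{lemma}\label{lem:seq}
In this tree, $n=O(2^h)$.
\end{lemma}
\begin{proof}
Let $y$ be a main MAX node of height greater than 3. The values in the
trap of $u_1$ are below $c\le\alpha(u_1)$, and those in the trap of $u_2$
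are below $\val(u_1)\le\alpha(u_2)$. MIN nodes are symmetric. So, for a
main node $u$, all leaves of its trap have one and the same $t$-bit for
all $t\in I(u)$. The other leaves of its gate share one value. Therefore
the trails from the root cross the gate in at most two ways. In a subtree
whose leaves all have the same bit, a trail branches only on every second
level. If $u$ has height $i$, its gate thus contains $O(3^{i/2})$ nodes of
$A$, and $n=O(\sum_i2^{h-i}3^{i/2})=O(2^h)$. \qed
\end{proof}

\begin{lemma}\label{lem:slow}
Let $y$ be a main node of height $i$. Suppose that, at the start of some
round, $\T_y$ contains the leftmost unevaluated leaf of the pruned tree,
and all evaluated leaves of $\T_y$ are in the trap of $y$. Suppose also
that the window of $y$ contains $J(y)$ until $y$ finishes. Then $y$ needs
at least $2^{i-3}$ further rounds to finish.
\end{lemma}
\begin{proof}
The case $i=3$ is trivial. Let $i>3$, assume by symmetry that $y$ is MAX,
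and suppose that $y$ finishes in fewer than $2^{i-3}$ rounds. The traps of
$u_1$ and $u_2$ have $3^{i-3}$ leaves each, so neither can be exhausted in
this time at the rate of one leaf per round.

While $g$ is unfinished, each round evaluates only the leftmost
unevaluated leaf below $u_1$, and no leaf below $u_2$. The window of $u_1$
contains $J_1$, so these evaluations stay in the trap of $u_1$. Then $g$
finishes with computed value $c$. From now on, while $u_1$ is unfinished,
each round evaluates only the leftmost unevaluated leaf below $u_2$. The
window of $u_2$ contains $J_2$, so these evaluations stay in the trap of
$u_2$. In particular $u_2$ remains unfinished, and the window of $u_1$
contains $J_3$.

By induction, $u_1$ takes at least $2^{i-4}$ rounds after $g$ finishes.
Its computed value is in $J_3$, so the window of $u_2$ still contains
$J_4$. By induction, $u_2$ takes at least $2^{i-4}$ more rounds, a
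contradiction. \qed
\end{proof}

Lemma~\ref{lem:slow} applies to the root at the start of the first round.
With Lemma~\ref{lem:seq}, it gives the counterexample.

\begin{theorem}\label{th:kz}
For every $h\ge3$ there is a uniform ternary MIN/MAX tree of height $h$ on
which the width-one algorithm has speedup $O(1)$.
\end{theorem}

\subsection*{Linear Speedup with $h+1$ Processors}
The traps work because a speculating processor uses a window that later
shrinks. However, it can shrink at only one end. If $r$ is the right child
of $y$, then $I(r)\subseteq I(y)$, with $\beta(r)=\beta(y)$ if $y$ is MAX
and $\alpha(r)=\alpha(y)$ if $y$ is MIN. We let the processor sweep the
thresholds from the fixed end, as SSS* and its dual do \cite{S79,PSPB95}.

The leaf values known at the start of a round cut the real line into
finitely many \emph{classes} of the form $(c,c']$, the outer two being
unbounded. For thresholds in one class, the trails from a known node agree
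up to and including their first unexpanded node. The following round is
repeated until all of $A$ is expanded, at which point the root value is
known.
\begin{itemize}
\item The \emph{leader} expands the first unexpanded node $u$ of $A$ in
preorder. It finds $u$ by following one trail from the root for each
class.
\item One \emph{helper} is assigned to each node $y$ that has $u$ in its
left subtree. Let $r$ be the right child of $y$. A class is
\emph{eligible} if it is contained in $I(y)$ and its trail from $r$ has an
unexpanded node in $\T_r$. The helper takes the highest eligible class if
$y$ is MAX, and the lowest if $y$ is MIN, and expands the first unexpanded
node of that trail. If no class is eligible, it idles.
\end{itemize}
All nodes of $A$ that precede $y$ are expanded. By
Lemma~\ref{lem:trail}(b), $I(y)$ is therefore a known union of classes,
and the round is well defined.

\begin{lemma}\label{lem:helper}
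If $\T_r$ contains an unexpanded node of $A$, the helper of $y$ expands a
node of $A$.
\end{lemma}
\begin{proof}
Such a node lies on the $t$-trail from $r$ for some $t\in I(r)$, and the
class of $t$ is eligible. If $y$ is MAX, the chosen class contains a
threshold $t'$ with $t\le t'\le\beta(y)=\beta(r)$. If $y$ is MIN, it
contains a $t'$ with $\alpha(r)=\alpha(y)<t'\le t$. In both cases
$t'\in I(r)$, so the $t'$-trail from $r$ is part of the $t'$-trail from
the root, which lies in $A$. \qed
\end{proof}

The next proof uses a counting argument of the kind that \cite{KZ89}
applies to AND/OR trees.

\begin{theorem}\label{th:uniform}
With $h+1$ processors, the above algorithm evaluates every uniform MIN/MAX
tree of height $h$ in $O(n/h)$ rounds. The constant does not depend on the
degree $d$.
\end{theorem}
\begin{proof}
We run the algorithm on the binary version of the tree, where $|A|\le2n$,
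the height is at most $dh$, and at most $h$ helpers are needed. Let $M$ be
the set of nodes expanded by the leader, so that there are $|M|\le2n$
rounds. We may assume $h\ge20$.

For $u\in M$, let $Y(u)$ be the set of nodes that have $u$ in their left
subtree and some node of $M$ in their right subtree. The leader advances
in preorder, so those nodes of $M$ are unexpanded in the round of $u$. By
Lemma~\ref{lem:helper}, the helpers expand at least $|Y(u)|$ distinct new
nodes of $A$ in that round. Hence $\sum_{u\in M}|Y(u)|\le2n$, and at most
$40n/h$ nodes $u$ have $|Y(u)|>h/20$.

Given $M$, a node $u\in M$ is determined by its depth and the depths of
the nodes in $Y(u)$. Indeed, the path to $u$ turns left exactly at those
depths and at the nodes whose right subtree misses $M$. The number of
nodes $u$ with $|Y(u)|\le h/20$ is therefore at most
\[
 (dh+1)\sum_{i\le h/20}\binom{dh}{i}\le(dh+1)(20ed)^{h/20}
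 \le(dh+1)\,d^{0.34h}.
\]
This is $O(n/h)$, since $n\ge d^{(h-1)/2}$ and $h\ge20$. \qed
\end{proof}

\section*{Search in Arbitrary Trees}

We first show how to follow a single trail in parallel, at a cost that
depends only on the part of it not yet explored (Subsection \emph{Generic
Strategy}). The deterministic algorithm uses this strategy for a sequence
of thresholds. The randomized algorithm also uses it for a threshold that
is not known, namely the value of the root.

\subsection*{Generic Strategy}
To cover both uses we work in an abstract setting. Fix a threshold. There
is a growing set of \emph{done} nodes, which is closed under taking
parents. Every done node is expanded, and the bit of every done leaf is
known. A node is \emph{available} if it is the root or its parent is done.
The \emph{front} of the trail from an available node is its first node
that is not done. The front can be computed, and it is available, as are
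the exits of all its ancestors.

Fix an integer $\ell\ge1$. The computation proceeds in \emph{steps}, each
consisting of some jobs. A \emph{job} at an available node $u$ makes done
the first $\ell$ nodes of the trail from $u$ that were not done at the
start of the step, or all of them if there are fewer. Any other nodes may
also become done during a step. In the basic case, ``done'' means
expanded, $\ell=1$, and a step of at most $p$ jobs is a round.

\begin{definition}
Let $s>0$ and let $a\ge1$ be an integer. A \emph{$(P,s,a)$-walker} is a
procedure that is started at an available node $v$, issues at most $P$
jobs per step, and has the following property for every prefix $\Pi$ of
the trail from $v$ and every $\tau\ge1$. If some node of $\Pi$ is not done
at the start of step $\tau$, then at least $s(\tau-a)$ nodes of $\Pi$
become done during the first $\tau$ steps.
\end{definition}

A walker thus completes any prefix with $m$ nodes not yet done within
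$m/s+a$ steps. It remains a walker if $s$ is decreased or $a$ is
increased. Issuing one job at the front in every step gives the
\emph{basic} $(1,\ell,1)$-walker.

Let $X$ be a $(P_1,s_1,a)$-walker, let $Y$ be a $(P_2,s_2,a)$-walker, and
let $k\ge1$ be an integer. Their \emph{combination} maintains an ancestor
$x$ of the front, called the \emph{anchor}, which is initially the root.
It works in \emph{epochs} of at most $\Delta=4ka$ steps.

\paragraph*{Speculation}
At the start of an epoch, $X$ is started at the front, and one copy of $Y$
is started at each exit of $x$ that is defined. They run side by side
until the front leaves $\T_x$, in which case the epoch is \emph{short}, or
until $\Delta$ steps have passed with the front still in $\T_x$, in which
case it is \emph{full}. Then they are all stopped.

\paragraph*{Anchor update}
The new anchor is the highest ancestor of the new front that is not an
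ancestor of $x$. After a full epoch this is a child of $x$. Indeed
$\Delta>a$, so $X$ has made the old front done, and the new front is
strictly below $x$. After a short epoch it is the right child of a node
that has $x$ in its left subtree.

\medskip
Giving work away from the top of the current subtree, and charging
unproductive epochs to the ancestors of one fixed node, are techniques
from parallel backtrack search \cite{KZ93,PPSV13}. Here the work given
away may be pruned later. Lemma~\ref{lem:trail}(a) ensures that one of the
two copies of $Y$ is on the true continuation of the trail.

\begin{lemma}\label{lem:combine}
The combination of $X$ and $Y$ is a
$\bigl(P_1+2P_2,\ (1-\frac1{2k})(s_1+s_2),\ 8k(h+2)a\bigr)$-walker.
\end{lemma}
\begin{proof}
Fix a prefix $\Pi$ and a node $z\in\Pi$ that is not done at the start of
step $\tau$. Consider the first $\tau$ steps, truncating the last epoch if
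necessary.

The number of left edges on the path to the anchor is initially 0. It
grows by at most 1 after a full epoch and drops by at least 1 after a
short one. So there are no more short epochs than full ones, and there are
at most $2\tau/\Delta+1$ epochs in all.

Call an epoch \emph{bad} if its anchor is an ancestor of $z$. The anchors
strictly increase in preorder, so at most $h+1$ epochs are bad.

Consider any other epoch, with anchor $x$, initial front $u$, and $r$
steps. The node $z$ comes after $u$ and is outside $\T_x$. By
Lemma~\ref{lem:trail}(a), the part of $\Pi$ from $u$ onwards splits into
$\Pi_1\subseteq\T_x$, which is a prefix of the trail from $u$, and
$\Pi_2\ni z$, which is a prefix of the trail from an exit of $x$. At the
start of the $r$-th step of the epoch, the front is in $\Pi_1$ and $z$ is
not done. Apply the guarantee of $X$ to $\Pi_1$, and that of the
appropriate copy of $Y$ to $\Pi_2$. As the two sets are disjoint, at least
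$(s_1+s_2)(r-a)$ nodes of $\Pi$ become done in the epoch.

Summing over the epochs that are not bad, the number of nodes of $\Pi$
that become done is at least $s_1+s_2$ times
\[
 \tau-(h+1)\Delta-a\Bigl(\frac{2\tau}{\Delta}+1\Bigr)
 \ge\Bigl(1-\frac1{2k}\Bigr)\tau-(h+2)\Delta
 \ge\Bigl(1-\frac1{2k}\Bigr)\bigl(\tau-2(h+2)\Delta\bigr).
\]
Finally, $2(h+2)\Delta=8k(h+2)a$. \qed
\end{proof}

We now nest $k$ combinations, allowing at most $w$ levels of speculation.
Let
\[
 P(k,w)=\sum_{j=0}^{w}2^j\binom kj,\qquad
 Q(k,w)=\sum_{j=0}^{w}\binom kj,\qquad
 a_k=(8k(h+2))^k,
\]
with $a_0=1$.

\begin{lemma}\label{lem:family}
For all $k,w\ge0$ there is a $(P(k,w),\ \ell\,Q(k,w)/2,\ a_k)$-walker.
\end{lemma}
\begin{proof}
For $k=0$ take the basic walker. Otherwise, let $W_{i,j}$ be the basic
walker if $i=0$ or $j=0$, and the combination of $X=W_{i-1,j}$ and
$Y=W_{i-1,j-1}$ in all other cases. We have
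$P(i,j)=P(i-1,j)+2P(i-1,j-1)$ and $Q(i,j)=Q(i-1,j)+Q(i-1,j-1)$. By
Lemma~\ref{lem:combine} and induction on $i$, the parameters of $W_{i,j}$
can be taken to be $P(i,j)$, $(1-\frac1{2k})^i\ell\,Q(i,j)$ and
$(8k(h+2))^i$. Since $(1-\frac1{2k})^k\ge\frac12$, the walker $W_{k,w}$ is
as required. \qed
\end{proof}

\subsection*{Deterministic Algorithm}
Given $p$ and $w\ge1$, let $k$ be the largest integer with $P(k,w)\le p$.
Let $W$ be the walker of Lemma~\ref{lem:family} in the basic case, with
$s=Q(k,w)/2$ and $a=a_k$. Then
\begin{equation}\label{eq:par}
 \tfrac12\le s\le2^k,\qquad s\ge\frac{p}{6\cdot2^w},\qquad k\le wp^{1/w}.
\end{equation}
The second bound follows from $p<P(k+1,w)\le3P(k,w)\le3\cdot2^wQ(k,w)$.
The third is trivial for $k<w$, and otherwise follows from
$p\ge\binom kw\ge(k/w)^w$. If $k>h$, then $n\le2^k$, and sequential
alpha-beta already meets the bounds of Theorems~\ref{th:det}
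and~\ref{th:rand}. We therefore assume $k\le h$, so that $a=h^{O(k)}$.

A \emph{test} at $t$ runs $W$ from the root, with threshold $t$, until the
whole trail is expanded. By Lemma~\ref{lem:trail}(b), it decides whether
the root value is at least $t$. The results of all expansions are kept for
later use.

\begin{lemma}\label{lem:tests}
Any $N$ tests take at most $n/s+Na$ rounds in total, even if they are
chosen adaptively and other nodes are expanded between them.
\end{lemma}
\begin{proof}
A test whose trail initially has $m$ unexpanded nodes takes at most
$m/s+a$ rounds. These $m$ nodes belong to $A$, and all of them are
expanded when the test ends. So the numbers $m$ add up to at most $n$.
\qed
\end{proof}

A binary search for a $B$-bit root value makes $B$ tests. By
Lemma~\ref{lem:tests} and (\ref{eq:par}), the factor $B$ affects only the
additive term.

\begin{theorem}\label{th:det}
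For all integers $p,w,B\ge1$, a binary game tree of height at most $h$
with leaf values in $\{0,\dots,2^B-1\}$ can be evaluated deterministically
by $p$ processors in $6\cdot2^w n/p+B\,h^{O(wp^{1/w})}$ rounds.
\end{theorem}

\subsection*{Randomized Algorithm}
If values can only be compared, the thresholds must be taken from the
leaves seen so far. New leaves may keep falling between the current bounds
on the root value, and the number of tests becomes the bottleneck. Let
$t^*$ be the root value. As in parametric search \cite{M83}, we follow the
$t^*$-trail without knowing $t^*$, and use tests to compare leaves with
it. We avoid most of the tests by handling the jobs of a walker in random
order, recursively, which is an instance of Chan's technique \cite{C99}.

We write $c^+$ for a threshold above $c$ and below all larger leaf values.
The $c^+$-bit of a leaf tells whether its value exceeds $c$, so it is
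found by a comparison. The algorithm keeps bounds $\lo<t^*\le\hi$,
initially $-\infty$ and $+\infty$. A leaf, expanded or not, is \emph{open}
if its value lies strictly between $\lo$ and $\hi$. If a leaf is not open,
its $t^*$-bit equals its $\lo^+$-bit. A node is \emph{settled} if it is
expanded and is not an open leaf. The settled nodes can serve as the done
nodes of the generic strategy for the threshold $t^*$.

We use Lemma~\ref{lem:family} a second time, with $199$ and $1$ in place
of $k$ and $w$. For every job size $\ell$, it gives a
$(399,\,100\ell,\,a^*)$-walker $W^*$, where $a^*=a_{199}=h^{O(1)}$. Let
$\ell_j=(100a^*)^j$. We define procedures $\Settle_j(v)$, for $j\ge0$ and
$v$ available, with the following guarantee: every prefix of the
$t^*$-trail from $v$ that has at most $\ell_j$ unsettled nodes at the call
is entirely settled at the return.

$\Settle_0(v)$ takes the first unsettled node of the $t^*$-trail from $v$,
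if there is one, and expands it if necessary. If it is an open leaf with
value $c$, the procedure runs a test at $c^+$. It then sets $\lo=c$ if
$t^*>c$, and $\hi=c$ otherwise.

For $j\ge1$, $\Settle_j(v)$ runs $W^*$ from $v$, with job size
$\ell_{j-1}$, for $2a^*$ steps. This meets the guarantee because
$\ell_j/(100\ell_{j-1})+a^*=2a^*$. It remains to say how a step is carried
out. The \emph{target} of a job at $u$ is the shortest prefix of the
$t^*$-trail from $u$ that contains $\ell_{j-1}$ nodes unsettled at the
start of the step, or the whole trail if there are fewer. The jobs of the
step are handled one at a time, in uniformly random order, as follows.
\begin{enumerate}
\item Run the $p$-processor walker $W$ from $u$, with threshold $\lo^+$,
for $\lfloor\ell_{j-1}/s+a\rfloor$ rounds.
\item If the target is not entirely settled, call $\Settle_{j-1}(u)$.
\end{enumerate}
The condition in the second item is checked by following the settled nodes
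from $u$. By induction on $j$, the target is settled afterwards.

\begin{lemma}\label{lem:calls}
Whatever the state at the start of a step, the expected number of calls to
$\Settle_{j-1}$ in that step is less than $14$.
\end{lemma}
\begin{proof}
The targets are fixed at the start of the step. Suppose that a target has
no open leaf when its turn comes. Then it is also a prefix of the
$\lo^+$-trail from $u$, and it has at most $\ell_{j-1}$ unexpanded nodes.
The run of $W$ expands all of them, so no call is made.

A call therefore requires an open leaf in the target, say of value $c$.
The earlier targets are settled and have no open leaves. If $c\ge t^*$,
then $c<\hi$, while all values of the earlier targets in $[t^*,\infty)$
are at least $\hi$. So the smallest value of this target in $[t^*,\infty)$
is strictly smaller than that of every earlier target, where the minimum
of the empty set is $+\infty$. For the $i$-th target in random order, this
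has probability at most $1/i$. If $c<t^*$, the same holds for the largest
value in $(-\infty,t^*)$. The expected number of calls is thus at most
$2\sum_{i=1}^{399}1/i<14$. \qed
\end{proof}

Define the \emph{charge} of an execution as the number of rounds spent
outside tests, plus $a$ for each test. By Lemma~\ref{lem:tests}, the total
number of rounds is at most the total charge plus $n/s$.

\begin{lemma}\label{lem:charge}
From any state, the expected charge of $\Settle_j$ is at most
$\ell_j(12/s+40a/2^j)$.
\end{lemma}
\begin{proof}
Let $\ell_jf_j$ be the largest expected charge over all states and
starting nodes. Clearly $f_0\le a+1\le2a$. Recursive calls use fresh
random bits, so Lemma~\ref{lem:calls} gives
\[
 \ell_jf_j\le2a^*\bigl(399(\ell_{j-1}/s+a)+14\,\ell_{j-1}f_{j-1}\bigr).
\]
Dividing by $\ell_j=100a^*\ell_{j-1}$ and using $\ell_{j-1}\ge2^{j-1}$, we
get $f_j\le8/s+16a/2^j+0.28f_{j-1}$. The claim follows by induction, since
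$8+0.28\cdot12<12$ and $16+0.28\cdot80<40$. \qed
\end{proof}

The algorithm sets $J=\lceil\log(2sa)\rceil$, calls $\Settle_J$ at the
root until the whole $t^*$-trail from the root is settled, and outputs
$\hi$.

\begin{theorem}\label{th:rand}
For all integers $p,w\ge1$, the randomized algorithm evaluates any binary
game tree of height at most $h$ with $p$ processors in
$O(2^wn/p)+h^{O(wp^{1/w}\log h)}$ expected rounds. It is always correct,
and it uses leaf values only in comparisons.
\end{theorem}
\begin{proof}
The $t^*$-trail from the root contains a leaf of value $t^*$. Otherwise it
would coincide with the $(t^*)^+$-trail, with the same bits at its leaves,
although the root has different bits for the two thresholds. At the end
this leaf is not open. As $\lo<t^*\le\hi$, it follows that $\hi=t^*$.

The trail has at most $n$ nodes, so there are at most $n/\ell_J+1$ calls
at the top level. By Lemma~\ref{lem:charge}, each has expected charge at
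most $32\ell_J/s$. The expected number of rounds is thus at most
$33n/s+64\ell_J$. Now $\ell_J=h^{O(J)}$ and $J=O(1+k\log h)$, and
(\ref{eq:par}) gives the bound. \qed
\end{proof}

\begin{corollary}
Fix $c,\delta>0$. With $p\le h^c$ processors, linear speedup is achievable
on all game trees of height at most $h$ and degree at most $h^c$ with
$n\ge2^{h^\delta}$, and on all uniform trees of such degree and height
$h$. This holds in expectation for arbitrary values, and deterministically
for values of at most $\sqrt n$ bits.
\end{corollary}
\begin{proof}
The binary version of the tree has height at most $h^{c+1}$. For
$w=\lceil2c/\delta\rceil$, the powers of $h$ in Theorems~\ref{th:det}
and~\ref{th:rand} are $2^{O(h^{\delta/2}\log^2h)}=n^{o(1)}$. Also
$p=n^{o(1)}$, so both bounds are $O(n/p)$. Uniform trees have
$n\ge2^{\sqrt h}$ once $h\ge6$. \qed
\end{proof}

\subsection*{Lower Bound}
Backtrack search can be done in time $O(n/p+h)$ \cite{KZ93}. We show that
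game trees require a much larger additive term. The result is in the
spirit of \cite{BKRU91}, and the proof hides the answer in a single leaf,
as is done for sabotage complexity \cite{BK18}. We let the algorithm know
the shape of the tree and query any leaves directly.

Fix $\epsilon\in(0,1/2)$ and let $K=2/(1-2^{-\epsilon})$. Let $D$ and $k$
be positive integers with
\begin{equation}\label{eq:D}
 2^{\epsilon D/2}\ge2D^k .
\end{equation}
The tree $F_0$ is a leaf. To define $F_j$, take a copy $Y_\pi$ of
$F_{j-1}$ for each binary string $\pi$ of length $D$, and two copies
$X_\pi,X'_\pi$ for each shorter string. Let $G_\pi=Y_\pi$ if $|\pi|=D$,
and otherwise
\[
 G_\pi=\mathrm{MAX}\bigl(\mathrm{MIN}(X_\pi,G_{\pi1}),\
                         \mathrm{MIN}(X'_\pi,G_{\pi0})\bigr).
\]
Then $F_j$ is $G_\pi$ for the empty string. Its height is $2Dj$.

A \emph{random input of value $b\in\{0,1\}$} for $F_0$ gives value $b$ to
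the leaf, which is called the \emph{key}. For $F_j$, draw independent fair
bits $\xi_\pi$ for $|\pi|<D$. The empty string is \emph{selected}, and if
$\pi$ is selected then so is $\pi\xi_\pi$. The copies receive independent
random inputs: of value $\xi_\pi$ for $X_\pi$, of value $1-\xi_\pi$ for
$X'_\pi$, of value $b$ for the selected $Y_\pi$, and of value 0 for the
other $Y_\pi$. The key of $F_j$ is the key of the selected $Y_\pi$. By
induction, the root has value $b$, and $b$ affects nothing among the
leaves except the value of the key.

A \emph{strategy} adaptively queries batches of leaves, one batch per
round, and may stop at any time. A batch of $q$ leaves has \emph{cost}
$q^\epsilon$. Let $\lambda_j=(D/(16K))^j$.

\begin{lemma}\label{lem:key}
Let $j\le k$, and consider a strategy that queries the key of a random
input for $F_j$ with probability $\theta$.

(a) On inputs of value 0, its expected cost is at least $\lambda_j\theta$.

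(b) On inputs of either value, its expected cost is at least
$\lambda_j\theta/4$, even if the rounds after the first query to the key
are not counted.
\end{lemma}
\begin{proof}
We first derive (b) from (a). The quantities in (b) do not depend on the
value, so let it be 0. Modify the strategy to stop as soon as the
conditional probability that the key has been queried, given what the
strategy has seen, is at least $1/2$. Given such a stop, the key has been
queried with probability at least $1/2$, so the new strategy queries it
with probability at least $\theta/2$. Each round of the new strategy is
counted in (b) with conditional probability at least $1/2$. Applying (a)
to the new strategy gives (b).

We prove (a) by induction, the case $j=0$ being trivial. Let $C$ be the
expected cost. A string $\pi$ with $|\pi|<D$ is \emph{exposed} once the
key of $X_\pi$ or $X'_\pi$ has been queried. Fix the coins of the strategy
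and all random choices inside the copies. The strategy then learns
$\xi_\pi$ only by exposing $\pi$. So at the start of every round the
unexposed bits are independent and fair, given the past. A string with $i$
unexposed proper prefixes is selected with conditional probability
$2^{-i}$ or 0. At most $2^i$ unexposed strings have probability $2^{-i}$,
since no two of them can both be selected.

Consider a batch of $q$ leaves. Let $X$ range over the copies
$X_\pi,X'_\pi$ with $\pi$ unexposed. Let $q_X$ be the number of queries to
$X$, and $\rho_X$ the conditional probability that its string is selected.
By H\"older's inequality and $1/(1-\epsilon)\ge1+\epsilon$,
\[
 \sum_X\rho_Xq_X^\epsilon
 \le\Bigl(\sum_{i\ge0}2^{i+1}2^{-i/(1-\epsilon)}\Bigr)^{1-\epsilon}q^\epsilon
 \le Kq^\epsilon .
\]
Let $Z$ be the sum of $q_X^\epsilon$ over all rounds and all copies $X$
whose string is selected and is unexposed at the start of the round. We
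have shown that $\mathrm{E}[Z]\le KC$.

Now consider one copy $X\in\{X_\pi,X'_\pi\}$. Fix instead all the bits
$\xi$ of this level and all other randomness outside $X$. The queries to
$X$, stopped after the round in which the key of the other copy is
queried, form a strategy for $F_{j-1}$. Apply (b) to it and sum over the
copies with selected strings. This gives
$\mathrm{E}[Z]\ge\lambda_{j-1}\mathrm{E}[N]/4$, where $N$ is the number of
selected strings that are ever exposed.

If the key of $F_j$ is queried, then either $N\ge D/2$, or some batch
meets the selected $Y_\pi$ while more than $D/2$ proper prefixes of $\pi$
are unexposed. For a batch of $q$ leaves, the latter event has conditional
probability at most $\min\{1,q2^{-D/2}\}\le q^\epsilon2^{-\epsilon D/2}$.
By Markov's inequality and (\ref{eq:D}),
\[
 \theta\le\frac{8KC}{D\lambda_{j-1}}+2^{-\epsilon D/2}C
 \le\frac{C}{2\lambda_j}+\frac{C}{2\lambda_j},
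\]
which is (a). \qed
\end{proof}

\begin{theorem}\label{th:lb}
Fix $\gamma\in(0,1]$. Suppose that a Las Vegas algorithm evaluates every
binary AND/OR tree of height at most $h$ with $p$ processors in
$O(n/p^\gamma)+g(h,p)$ expected rounds. Then $g(h,p)=h^{\Omega(\log p)}$
for all sufficiently large $p$ and all $h\ge\log^3p$.
\end{theorem}
\begin{proof}
Take $\epsilon=\gamma/3$, $k=\lfloor\epsilon\log p/\log(96K)\rfloor$ and
$D=\lfloor h/(2k)\rfloor$. Then $k\le h^{1/3}$ and $D=\Omega(h^{2/3})$.
For large $p$, condition (\ref{eq:D}) holds and $D/(16K)\ge\sqrt h$.

The algorithm must query the key of $F_k$, since changing the key changes
the root value. Each round costs at most $p^\epsilon$. By
Lemma~\ref{lem:key}, some input in the support of the distribution
requires at least $R=\lambda_k/p^\epsilon=h^{\Omega(\log p)}$ expected
rounds.

On this input there are at most three trails from the root, for $t\le0$,
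$0<t\le1$ and $t>1$. Inside a copy of $F_j$, each of them enters at most
$2D+1$ copies of $F_{j-1}$ and visits at most $3D$ other nodes. Hence
$n\le3(6D)^k=3(96K)^k\lambda_k\le3p^{2\epsilon}R$. So $n/p^\gamma=o(R)$,
and $g(h,p)\ge R/2$ for large $p$. \qed
\end{proof}

\section*{Conclusions}
Alpha-beta pruning admits linear speedup on every uniform MIN/MAX tree,
although the width-one algorithm does not attain it. With randomization,
or with leaf values of bounded precision, the speedup remains linear for
polynomially many processors in the height, and uniformity can be replaced
by the condition $n\ge2^{h^{\Omega(1)}}$.

Three questions remain. First, for deterministic algorithms that only
compare values, we obtain linear speedup only on uniform trees and with
$O(h)$ processors. Second, the additive term needed for linear speedup on
AND/OR trees lies between $h^{\Omega(\log p)}$ and $h^{O(p^\epsilon)}$.
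Third, our bounds count rounds of node expansions, and our algorithms
store all expanded nodes. We do not know whether the same speedups hold
when scheduling and communication are charged and each processor has
little memory.

\end{document}
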